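\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cst}{\mathsf{Cst}}

\title[A short proof of transience of ERRW]{A Short Proof of Transience of Edge-Reinforced Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Disertori, Sabot and Tarr\`es that the edge-reinforced random walk (ERRW) on $\Z^d$, $d\ge3$, is almost surely transient when its initial weights are large. One integration by parts expresses a second moment of the mixing field through the mean effective resistance, and Thomson's principle bounds that mean by the same moment. This closed inequality replaces the induction on scales, and supersymmetry is not used. The threshold is explicit: initial weights at least $2.52$ suffice for every $d\ge3$. The argument applies to any graph with uniformly bounded resistance to infinity.
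\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting and main result}
Consider a connected, locally finite, undirected simple graph $\Gc=(V,E)$, with a distinguished vertex $0$ and positive initial weights $(a_e)_{e\in E}$. The edge-reinforced random walk (ERRW) is the nearest-neighbour process $(X_n)_{n\ge0}$ defined by $X_0=0$ and
\[
\Pb(X_{n+1}=j\mid X_0,\dots,X_n)=\frac{Z_n(\{X_n,j\})}{\sum_{k\sim X_n}Z_n(\{X_n,k\})},\qquad j\sim X_n,
\]
where $Z_n(e)-a_e$ counts the traversals of $e$, in either direction, during the first $n$ steps. We call the walk transient if it visits each vertex finitely many times.

The model goes back to Coppersmith and Diaconis \cite{cd}, and Pemantle \cite{pem} found that it has a phase transition on trees. For small initial weights it is recurrent on graphs of bounded degree, by results of Sabot and Tarr\`es \cite{st} and of Angel, Crawford and Kozma \cite{ack}. The second paper also gives transience for large weights on non-amenable graphs. The first represents the ERRW as a vertex-reinforced jump process (VRJP) with random weights, and identifies the mixing measure of the VRJP with a supersymmetric hyperbolic sigma model. The fluctuations of that model in dimension $d\ge3$ had been bounded by Disertori, Spencer and Zirnbauer \cite{dsz}, using Ward identities and an induction on scales. Disertori, Sabot and Tarr\`es \cite{dst} extended the induction to random weights, and so proved transience of the ERRW on $\Z^d$, $d\ge3$, for large initial weights.

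Later, Sabot and Zeng \cite{sz} obtained a zero-one law and an invariance principle, Poudevigne \cite{pou} showed that the transition is unique, and Disertori, Merkl and Rolles \cite{dmr} treated the VRJP with long-range jumps. To our knowledge, the existence of the transient phase of the ERRW on $\Z^d$ has continued to rest on the multiscale argument of \cite{dsz,dst}.

Our purpose is to give a direct proof of \cite[Theorem 1]{dst}, in the following explicit form. Let $g_d$ be the expected number of visits of simple random walk on $\Z^d$ to its starting point, time $0$ included.

\begin{theorem}\label{thm:main}
Let $d\ge3$. The ERRW on $\Z^d$ is a.s.\ transient whenever
\[
\inf_{e\in E}a_e>1+\frac{3g_d}{d}.
\]
In particular, it is a.s.\ transient if $a_e\ge 2.52$ for all $e\in E$.
\end{theorem}

This is a special case of a criterion valid on any graph. When all $a_e>1$, write $r(x,y)$ for the effective resistance between $x$ and $y$ in the deterministic network with conductances $a_e-1$, and $r(x,\infty)$ for the resistance from $x$ to infinity.

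\begin{theorem}\label{thm:general}
Suppose that $\Gc$ is infinite, that $a_e>1$ for all $e$, and that $\sup_{x\in V} r(x,\infty)<1/6$. Then the ERRW is a.s.\ transient.
\end{theorem}

Besides textbook facts on electrical networks \cite[Chapters 2 and 4]{lp}, we use one result: the formula for the mixing measure on a finite graph, which is also the starting point of \cite{dst}. Suppose that $|V|=N<\infty$. For $w\in(0,\infty)^E$ and $u\in\R^V$, set
\begin{gather*}
c_{ij}=w_{ij}e^{u_i+u_j},\qquad D(w,u)=\sum_{T}\prod_{e\in T}c_e,\\
H(w,u)=\sum_{\{i,j\}\in E}w_{ij}\big(\cosh(u_i-u_j)-1\big),
\end{gather*}
where $T$ runs over the spanning trees of $\Gc$, and let
\begin{equation}\label{rho}
\rho_w(u)=(2\pi)^{-(N-1)/2}\,e^{-\sum_{j\in V}u_j}\,e^{-H(w,u)}\sqrt{D(w,u)}.
\end{equation}
We equip $\Hc_x=\{u\in\R^V:u_x=0\}$ with the measure $du=\prod_{j\ne x}du_j$.

\begin{theorem}[Sabot and Tarr\`es {\cite[Theorems 1 and 2]{st}}]\label{thm:st}
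Let $\Gc$ be finite. For every $w$, the function $\rho_w$ is a probability density on $\Hc_0$. Let $(W_e)_{e\in E}$ be independent with $W_e\sim\mathrm{Gamma}(a_e,1)$ and, given $W$, let $U$ have density $\rho_W$ on $\Hc_0$. Then the ERRW has the annealed law of the Markov chain started at $0$ in the random conductances $C_{ij}=W_{ij}e^{U_i+U_j}$.
\end{theorem}

In \cite{st} the field is normalized to have zero sum. As in \cite{dst}, we have subtracted its value at $0$.

\begin{remark}[Change of starting point]\label{rem:root}
The map $u\mapsto u-u_x$ from $\Hc_0$ to $\Hc_x$ preserves $du$. Since a spanning tree has $N-1$ edges, $\rho_w(u-u_x)=e^{u_x}\rho_w(u)$. Thus $e^{u_x}\rho_w(u)\,du$ is sent to the mixing measure for the starting point $x$. In particular, $\int_{\Hc_0}e^{u_x}\rho_w(u)\,du=1$.
\end{remark}

\medskip
\noindent\textbf{Notation and conventions.}
On a finite graph, $\lan\cdot\ran$ denotes expectation over $(W,U)$. We write $R_x$ for the effective resistance between $0$ and $x$ in the conductances $(c_e)$, with $R_0=0$. It is a function of $(w,u)$, evaluated at $(W,U)$ inside $\lan\cdot\ran$. The Euclidean norm is $|\cdot|$, and $\Cst(\cdots)$ is a positive constant depending only on its arguments.

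\medskip
Everything rests on the next estimate.

\begin{theorem}\label{thm:key}
Let $\Gc$ be finite, with $a_e>1$ for all $e$, and suppose that $r(0,x)\le r<1/3$ for all $x\in V$. Then, for all $x\in V$,
\[
\lan e^{-2U_x}\ran\le\frac1{1-3r}\qquad\text{and}\qquad \lan R_x\ran\le\frac{r}{1-3r}.
\]
\end{theorem}

Before proving it, we deduce transience.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
We begin with Theorem \ref{thm:general}. Put $r=2\sup_x r(x,\infty)<1/3$. Let $V_n$ be the ball of radius $n\ge1$ around $0$ for the graph distance, and let $K_n$ be the number of visits of the ERRW to $0$ before it first leaves $V_n$.

Form a finite graph $\Gc_n$ by collapsing $V\setminus V_n$ to a single vertex $*$, deleting loops, and merging parallel edges, whose weights $a_e$ are added. Up to the exit from $V_n$ the walks on $\Gc$ and $\Gc_n$ have the same law, so we may study $K_n$ on $\Gc_n$. A merged edge has conductance $(\sum a_e)-1\ge\sum(a_e-1)$. Hence Rayleigh monotonicity gives $r(x,*)\le r/2$ in $\Gc_n$ for all $x$, and the triangle inequality for resistances gives $r(0,x)\le r$. Theorem \ref{thm:key} therefore applies to $\Gc_n$.

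Given $(W,U)$, the variable $K_n$ is geometric with mean $C_0R_*$, where $C_0=\sum_{j\sim0}W_{0j}e^{U_j}$. By Remark \ref{rem:root}, $\lan C_0\ran=\sum_{j\sim0}a_{0j}$. The Jensen and Cauchy--Schwarz inequalities now yield
\[
\Big(\E\sqrt{K_n}\Big)^2\le\big\lan\sqrt{C_0R_*}\big\ran^2\le\lan C_0\ran\lan R_*\ran\le\frac{r}{1-3r}\sum_{j\sim0}a_{0j}.
\]
As $n\to\infty$, $K_n$ increases to the total number of visits to $0$, which is thus a.s.\ finite by monotone convergence.

At its $k$th visit to a vertex $y$, the walk leaves along a given edge $e\ni y$ with conditional probability at least $a_e/(2k+\sum_{j\sim y}a_{yj})$. By the conditional Borel--Cantelli lemma, if $y$ is visited infinitely often then a.s.\ so are its neighbours, and hence so is $0$. This proves Theorem \ref{thm:general}.

On $\Z^d$ with unit conductances, the resistance from any vertex to infinity is $g_d/(2d)$. With $a=\inf_ea_e$ we get $r(x,\infty)\le g_d/(2d(a-1))$, which is less than $1/6$ when $a>1+3g_d/d$. Finally, $g_d/(2d)$ is nonincreasing in $d$ by Rayleigh monotonicity, and $g_3=1.516\ldots$ \cite{wat}. This proves Theorem \ref{thm:main}.
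\end{proof}

\subsection{Organization of the paper}
Section \ref{sec:tools} presents the two ingredients, a Ward identity and a bound for a single edge. They are combined in Section \ref{sec:key} to give Theorem \ref{thm:key}. The Ward identity is checked in Section \ref{sec:ward}, which completes the proof of transience. Section \ref{sec:moments} is a complement, where the same computation recovers the fluctuation bound of \cite[Theorem 4]{dst}. From now on the graph is finite and all $a_e>1$.

\section{Ingredients of the proof}\label{sec:tools}
\subsection{A Ward identity}

\begin{lemma}\label{lem:ward}
For all $w\in(0,\infty)^E$ and $x\in V$,
\[
\int_{\Hc_0}e^{-2u_x}\rho_w(u)\,du=1+3\int_{\Hc_0}R_x\,\rho_w(u)\,du.
\]
\end{lemma}

The idea of pairing a Ward identity with a flow estimate on an effective resistance comes from \cite{dsz,dst}. There the resistance is bounded pointwise. This is possible only on events where the field is regular at all scales, and the induction serves to control the complementary events. Here we only need the mean of $R_x$. The resistance of an edge is $e^{-u_i-u_j}/w_{ij}$, which has degree two in the variables $e^{-u}$, exactly like the left-hand side of Lemma \ref{lem:ward}. This is why the estimate closes in one step.

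\begin{remark}
Lemma \ref{lem:ward} can also be derived from the conditioning property of the random potential attached to the VRJP \cite{lw,sz}, used in \cite{pou}. That property reduces it to a relation between moments of an inverse Gaussian law. The proof in Section \ref{sec:ward} works directly from \eqref{rho}.
\end{remark}

\subsection{Estimate on a single edge}
To know in advance that the moments are finite, we keep the weights away from zero. For $\eps>0$, let $\lan\cdot\ran_\eps$ be the expectation conditioned on $\{\min_eW_e\ge\eps\}$. This conditioning does not change the law of $U$ given $W$.

We have $\cosh t-1\ge t^2/2$, and the form $\sum_{\{i,j\}\in E}(u_i-u_j)^2$ is positive definite on $\Hc_0$. Hence there is $A=\Cst(\Gc)$ such that
\begin{equation}\label{gauss}
\rho_w(u)\le A\,|w|^{(N-1)/2}\,e^{A|u|-\eps|u|^2/A}\qquad\text{if } u\in\Hc_0,\ \min_ew_e\ge\eps.
\end{equation}
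Gamma variables have all positive moments, so $\lan e^{s|U|}\ran_\eps<\infty$ for every $s$. The constant $A$ will not enter any of the final bounds.

\begin{lemma}\label{lem:edge}
For every $\eps>0$ and every edge $e=\{i,j\}$,
\[
\big\lan C_e^{-1}\,\big|\,U\big\ran_\eps\le\frac1{a_e-1}\cdot\frac{e^{-2U_i}+e^{-2U_j}}2.
\]
\end{lemma}

\begin{proof}
Condition on $U=u$ and on all the weights other than $W_e$, and put $b=\cosh(u_i-u_j)$. By \eqref{rho}, the conditional density of $W_e$ is proportional to
\[
w_e^{a_e-1}e^{-bw_e}\varphi(w_e),\qquad\text{where }\ \varphi(w_e)=\mathbf 1_{\{w_e\ge\eps\}}\sqrt{D(w,u)}.
\]
The function $\varphi$ is nondecreasing, because $D$ is a polynomial in $w$ with nonnegative coefficients. Let $Y$ be a Gamma variable with shape $a_e$ and rate $b$. A nondecreasing and a decreasing function of $Y$ have nonpositive covariance, so the conditional mean of $1/W_e$ is
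\[
\frac{\E[Y^{-1}\varphi(Y)]}{\E[\varphi(Y)]}\le\E[Y^{-1}]=\frac b{a_e-1}.
\]
It remains to multiply by $e^{-u_i-u_j}$ and to note that $be^{-u_i-u_j}=(e^{-2u_i}+e^{-2u_j})/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}
Fix $\eps>0$ and let $M=\max_{y\in V}\lan e^{-2U_y}\ran_\eps$, which is finite by \eqref{gauss}. For $x\ne0$, let $\theta$ be the unit current flow from $0$ to $x$ in the conductances $a_e-1$. It is deterministic, and
\[
\sum_{e\in E}\frac{\theta_e^2}{a_e-1}=r(0,x)\le r.
\]
Thomson's principle gives $R_x\le\sum_e\theta_e^2/C_e$. By Lemma \ref{lem:edge},
\begin{equation}\label{thomson}
\lan R_x\mid U\ran_\eps\le\sum_{e=\{i,j\}\in E}\frac{\theta_e^2}{a_e-1}\cdot\frac{e^{-2U_i}+e^{-2U_j}}2,
\end{equation}
and therefore $\lan R_x\ran_\eps\le rM$. This also holds for $x=0$. Averaging Lemma \ref{lem:ward} over the weights, we obtain
\[
M=1+3\max_{x\in V}\lan R_x\ran_\eps\le1+3rM.
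\]
Hence $M\le1/(1-3r)$ and $\lan R_x\ran_\eps\le r/(1-3r)$. For any nonnegative $F$ we have $\lan F\,\mathbf 1_{\{\min_eW_e\ge\eps\}}\ran\le\lan F\ran_\eps$, so the theorem follows by monotone convergence as $\eps\downarrow0$.
\qed

\section{Proof of the Ward identity: Lemma \ref{lem:ward}}\label{sec:ward}
Fix $w$ and $x$. Let $L$ be the Laplacian of the network $(c_e)$, that is,
\[
(Lf)_k=\sum_{j\sim k}c_{kj}(f_k-f_j).
\]
By the matrix-tree theorem, $D$ is the determinant of the restriction of $L$ to $V\setminus\{0\}$. Let $G$ be the inverse of this restriction, extended by zeros on the row and column of $0$. Then $G$ is symmetric and nonnegative definite, and
\begin{equation}\label{green}
G_{kk}=R_k,\qquad (LG)_{kk}=1\ \text{ if }k\ne0,\qquad GLf=f\ \text{ if }f_0=0.
\end{equation}
Write $\partial_k=\partial/\partial u_k$ for $k\ne0$. We shall prove the pointwise identity
\begin{equation}\label{div}
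\sum_{k\ne0}\partial_k\big(G_{xk}\,\rho_w\big)=\tfrac12\big(e^{-2u_x}-1-3R_x\big)\rho_w
\end{equation}
and then integrate it. Both terms of the product rule are computed from
\[
\partial_kL=\sum_{j\sim k}c_{kj}(\delta_k-\delta_j)(\delta_k-\delta_j)^{\mathsf T},
\]
where $(\delta_k)$ is the standard basis of $\R^V$. We regard $R=(R_k)$ and $e^{-2u}=(e^{-2u_k})$ as vectors in $\R^V$.

\medskip
\noindent\textbf{(i) Derivative of the density.}
Using \eqref{green} in the second line, we have
\begin{align*}
\partial_kH&=\sum_{j\sim k}w_{kj}\sinh(u_k-u_j)=\tfrac12\sum_{j\sim k}c_{kj}\big(e^{-2u_j}-e^{-2u_k}\big)=-\tfrac12(Le^{-2u})_k,\\
\partial_k\log D&=\operatorname{Tr}(G\,\partial_kL)=\sum_{j\sim k}c_{kj}\big[2(G_{kk}-G_{jk})-(R_k-R_j)\big]=2-(LR)_k.
\end{align*}
Since $L$ annihilates constants, it follows that
\begin{equation}\label{score}
\partial_k\log\rho_w=-1-\partial_kH+\tfrac12\partial_k\log D=\tfrac12\big(L(e^{-2u}-1-R)\big)_k.
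\end{equation}
The vector $e^{-2u}-1-R$ vanishes at the vertex $0$. By \eqref{green},
\begin{equation}\label{first}
\sum_{k\ne0}G_{xk}\,\partial_k\log\rho_w=\tfrac12\big(e^{-2u_x}-1-R_x\big).
\end{equation}

\medskip
\noindent\textbf{(ii) Derivative of the Green function.}
From $\partial_kG=-G(\partial_kL)G$ we get
\begin{equation}\label{dG}
\partial_kG_{xk}=-\sum_{j\sim k}c_{kj}(G_{xk}-G_{xj})(G_{kk}-G_{jk}).
\end{equation}
The right-hand side is zero for $k=0$, so we may sum it over all $k\in V$. When the two orientations of each edge are grouped, the terms containing $G_{jk}$ cancel. This leaves
\begin{equation}\label{second}
\sum_{k\ne0}\partial_kG_{xk}=-\sum_{\{k,j\}\in E}c_{kj}(G_{xk}-G_{xj})(R_k-R_j)=-(GLR)_x=-R_x.
\end{equation}
Adding \eqref{first} and \eqref{second} and multiplying by $\rho_w$ proves \eqref{div}.

\medskip
\noindent\textbf{(iii) Integration.}
We have $|G_{ij}|\le\max_kR_k\le\sum_ec_e^{-1}$. So the entries of $G$, and the derivatives \eqref{score} and \eqref{dG}, grow at most exponentially in $|u|$. By \eqref{gauss} with $\eps=\min_ew_e$, both $G_{xk}\rho_w$ and $\partial_k(G_{xk}\rho_w)$ have Gaussian decay. Each term on the left of \eqref{div} therefore has integral zero over $\Hc_0$, which proves the lemma.
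\qed

\section{Estimates on higher moments}\label{sec:moments}
In \cite{dst}, transience is deduced from a bound on $\lan\cosh^m(U_x-U_y)\ran$. We did not need that bound, but it follows from the same argument and H\"older's inequality.

\begin{theorem}\label{thm:moments}
Let $\Gc$ be finite, with $a_e>1$ for all $e$, and let $\bar r=\max_{x,y}r(x,y)$. If $m\ge1$ and $(4m-1)\bar r<1$, then for all $x,y\in V$,
\[
\lan\cosh^m(U_x-U_y)\ran\le\big(1-(4m-1)\bar r\big)^{-m}.
\]
\end{theorem}

\begin{proof}
Put $\kappa=(1-(4m-1)\bar r)^{-1}$. By \eqref{div} and $G_{xx}=R_x$,
\[
\sum_{k\ne0}\partial_k\big(e^{-2(m-1)u_x}G_{xk}\rho_w\big)=\tfrac12e^{-2(m-1)u_x}\big(e^{-2u_x}-1-(4m-1)R_x\big)\rho_w.
\]
Integrating as before gives
\[
\lan e^{-2mU_x}\ran_\eps=\lan e^{-2(m-1)U_x}\ran_\eps+(4m-1)\lan e^{-2(m-1)U_x}R_x\ran_\eps.
\]
Let $M=\max_y\lan e^{-2mU_y}\ran_\eps<\infty$. By \eqref{thomson} and H\"older's inequality, the right-hand side is at most $M^{1-1/m}+(4m-1)\bar rM$. Hence $M\le\kappa^m$, and letting $\eps\downarrow0$ gives $\lan e^{-2mU_x}\ran\le\kappa^m$ for all $x$. By Jensen's inequality, $\lan e^{-U_x}\ran\le\kappa^{1/2}$.

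The hypothesis does not involve the starting point, so the moment bound also holds for the walk started at $x$. By Remark \ref{rem:root}, it then reads $\lan e^{U_x}e^{2m(U_x-U_y)}\ran\le\kappa^m$. The Cauchy--Schwarz inequality yields
\[
\lan e^{m(U_x-U_y)}\ran\le\lan e^{-U_x}\ran^{1/2}\lan e^{U_x}e^{2m(U_x-U_y)}\ran^{1/2}\le\kappa^{1/4+m/2}\le\kappa^m.
\]
To conclude, exchange $x$ and $y$ and use $\cosh^mt\le\cosh(mt)$.
\end{proof}

Now take for $\Gc$ the box $\{-n,\dots,n\}^d$, $d\ge3$, and let $a=\min_ea_e$. It is classical that $\bar r\le\Cst(d)/(a-1)$, uniformly in $n$. To see this, choose $z$ uniformly in the box, and join $x$ to $z$ and $z$ to $y$ by simple lattice paths in the box that stay within distance $\Cst(d)$ of the two straight segments. The first path uses a given edge at distance $k$ from $x$ with probability at most $\Cst(d)(1+k)^{1-d}$, and likewise for the second path and $y$. The averaged unit flow $\theta$ from $x$ to $y$ thus satisfies
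\[
\sum_e\theta_e^2\le\Cst(d)\sum_{k\ge0}(1+k)^{d-1}(1+k)^{2-2d}\le\Cst(d).
\]
Theorem \ref{thm:moments} therefore gives $\lan\cosh^m(U_x-U_y)\ran\le2$ for all $n$, $x$, $y$ and $m>0$, provided $a\ge\Cst(d)\max(m,1)$. This is \cite[Theorem 4]{dst}, with a threshold linear in $m$.

\begin{remark}
For the VRJP the weights $w$ are fixed, and Lemma \ref{lem:edge} is replaced by the inequality $c_{ij}^{-1}\le(e^{-2u_i}+e^{-2u_j})/(2w_{ij})$. Theorems \ref{thm:key} and \ref{thm:moments} then hold for the measure $\rho_w(u)\,du$, with the same proofs, when $r(x,y)$ is computed in the conductances $w_e$.
\end{remark}

\end{document}
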